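\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Is}{\mathit{Is}}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\title{Optimal constants in covariance and $L_p$-Poincar\'e inequalities\\ under Cheeger's isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $p\ge1$, the smallest constant $C_p$ such that
$\|u-\E u\|_p\le C_p\,\Is(\mu)^{-1}\|\nabla u\|_p$ on every metric probability space, $\Is(\mu)$ being the isoperimetric constant. Saumard and Wellner obtained the constant $2p$ in dimension one and asked whether the factor $2$ is necessary. We show that there is a critical exponent $p_*\in(3/2,8/5)$ such that $C_p=p$ if and only if $p\ge p_*$. On $[1,p_*]$ the ratio $C_p/p$ decreases strictly from $2$ to $1$, and in the interior of this interval $C_p$ is the unique eigenvalue of an explicit first-order differential equation. By duality this gives optimal $L_p-L_q$ covariance inequalities. We also remove the factor $2$ for a class of Orlicz norms, and we find the optimal constants $pq$ in the covariance inequality with two gradients and $2^{1/p}p$ for functions whose signed $p$th moment vanishes.
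\end{abstract}

\tableofcontents

\section{The isoperimetric constant and the choice of a centering}

Let $\mu$ be a Borel probability measure, not a point mass, on a separable metric space $(M,d)$. Its \emph{isoperimetric constant} $\Is(\mu)$ is the largest $c$ such that, for all Borel sets $A$,
\[
\liminf_{r\downarrow0}\frac{\mu(A^r)-\mu(A)}{r}\ \ge\ c\min\{\mu(A),1-\mu(A)\},
\qquad A^r=\{x:d(x,A)<r\}.
\]
We always assume that $\Is(\mu)>0$. Throughout, $1\le p<\infty$, $p^{-1}+q^{-1}=1$, and $t\sg{s}=\sign(t)|t|^s$.

We call a function $u$ \emph{regular} if it is Lipschitz on every ball, and put $|\nabla u|(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, with the value $0$ at isolated points. If $M=\R$ and $\mu$ has a positive density, we allow all locally absolutely continuous $u$, with $|\nabla u|=|u'|$. If $\Psi$ is continuous and piecewise $C^1$, then $\Psi(u)$ is regular and $|\nabla\Psi(u)|\le\max_\pm|\Psi'(u\pm)|\,|\nabla u|$.

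Isoperimetry will be used only through its functional form: if $u$ is regular and $m$ is a median of $u$, then
\begin{equation}\label{L1}
\Is(\mu)\,\E|u-m|\le\E|\nabla u| .
\end{equation}
See \citet{BH} or \citet[Lemma 2.2 and Remark 2.3]{Mil}. For absolutely continuous functions on the line, \eqref{L1} follows from $\E|u-m|\le\int|u'|\min(F_\mu,1-F_\mu)\,dx$, where $F_\mu$ is the distribution function, because $\Is(\mu)$ is the essential infimum of $F_\mu'/\min(F_\mu,1-F_\mu)$ \citep[Theorem 1.3]{BH}. Applying \eqref{L1} to truncations of $(u-m)\sg p$ gives the classical bound
\begin{equation}\label{med}
\|u-m\|_p\le p\,\Is(\mu)^{-1}\|\nabla u\|_p .
\end{equation}

Centering by the mean is more delicate. For measures with a positive density on $\R$, \citet[Theorems 3.1 and 3.3]{SW} proved the covariance inequality
\begin{equation}\label{SWcov}
|\cov(g,h)|\le p\,\Is(\mu)^{-1}\|g'\|_p\|h-\E h\|_q
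\end{equation}
and deduced from it that
\begin{equation}\label{SWpoin}
\|u-\E u\|_p\le 2p\,\Is(\mu)^{-1}\|u'\|_p .
\end{equation}
They removed the factor $2$ under the side condition $\E(u-\E u)\sg{p-1}=0$, and left open whether it is needed in general. They raised the same question for a variant in which $p$ is an odd integer and $\E u^p=0$.

The best general bound that we know to follow from earlier work combines \eqref{med} with the optimal recentering inequality $\|X-\E X\|_p\le\rho_p\|X\|_p$ of \citet{Fra} and \citet{Pin}. This replaces $2p$ by $\rho_p\,p$, where, for $p>1$,
\[
\rho_p=\max_{0\le b\le1}\big(b^{p-1}+(1-b)^{p-1}\big)^{1/p}\big(b^{q-1}+(1-b)^{q-1}\big)^{1/q}.
\]
However, $\rho_p>1$ for every $p\ne2$, and $\rho_p\to2$ as $p\to\infty$.

What, then, is the true cost of replacing the median by the mean? We show that there is none precisely when $p$ is at least a critical exponent $p_*\in(3/2,8/5)$, and we identify the cost below $p_*$. The extremal measure is the Laplace law $\nu(dx)=\frac12e^{-|x|}dx$. If $F$ denotes its distribution function, its density is $\min(F,1-F)$, so that $\Is(\nu)=1$. We put
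\begin{equation}\label{defC}
C_p=\sup\frac{\|u-\E_\nu u\|_{L_p(\nu)}}{\|u'\|_{L_p(\nu)}},
\end{equation}
the supremum being over nonconstant regular $u$ with $u'\in L_p(\nu)$. By \eqref{med}, these functions belong to $L_p(\nu)$ and $C_p\le2p$.

In Section \ref{sec:cov} we prove a covariance inequality on metric spaces, which shows that $C_p$ is the optimal universal constant. Section \ref{sec:main} contains the main result, Theorem \ref{main}, which determines $C_p$. The bounds on $p_*$ are proved in Section \ref{sec:loc}. Section \ref{sec:more} deals with Orlicz norms, with covariance bounds involving two gradients, and with the second question of Saumard and Wellner.

\section{An $L_p-L_q$ covariance inequality on metric spaces}\label{sec:cov}

Write $h^*$ for the quantile function of $h$, that is, its nondecreasing rearrangement on $(0,1)$. For $\varphi\in L_1(0,1)$, define the centered Hardy operator
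\[
T\varphi(s)=\frac1{\min(s,1-s)}\int_s^1\Big(\varphi(t)-\int_0^1\varphi\Big)dt,\qquad 0<s<1 .
\]
The function $Th^*$ is continuous and nonnegative. It is positive everywhere unless $h$ is almost surely constant.

\begin{thm}\label{thm:cov}
If $g\in L_p(\mu)$ is regular and $h\in L_q(\mu)$, then
\begin{equation}\label{covT}
|\cov(g,h)|\le\Is(\mu)^{-1}\|\nabla g\|_p\,\|Th^*\|_{L_q(0,1)} .
\end{equation}
\end{thm}

For nondecreasing $h$ on the line, this is the inequality of \citet[Theorems 2.1 and 3.1]{SW}. They pass from it to \eqref{SWcov} by a Hardy inequality, later extended by \citet{KW}. Reducing a metric space to a one-dimensional model is a familiar idea in symmetrization theory; see \citet{MM}. We give a short direct argument, which loses no constant and needs no assumption on level sets. Before doing so, we identify the norm of $T$.

\begin{lem}\label{lem:T}
The norm of $T$ on $L_q(0,1)$ is $C_p$. Moreover, if $\varphi\in L_q(0,1)$ and $v$ is regular with $v'\in L_p(\nu)$, then
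\begin{equation}\label{rep}
\cov_\nu(v,\varphi\circ F)=\int v'\,(T\varphi)\circ F\,d\nu .
\end{equation}
\end{lem}

\begin{proof}
If $v'$ is bounded with compact support, \eqref{rep} is Fubini's theorem. Its left side is at most $C_p\|v'\|_p\|\varphi\|_q$, so $\|T\varphi\|_q\le C_p\|\varphi\|_q$ by duality. Both sides are now continuous in $v'\in L_p(\nu)$, and \eqref{rep} extends by density. Taking the supremum over $\|\varphi\|_q\le1$ gives $\|v-\E_\nu v\|_p\le\|T\|\,\|v'\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Truncation commutes with rearrangement and $T$ is bounded, so we may assume that $h$ is bounded. Since $g$ may be replaced by $-g$, an upper bound on $\cov(g,h)$ suffices. Put $h_0=h-\E h$ and $G=g+\varepsilon\xi$, where $\varepsilon>0$ and $\xi$ is an independent standard Gaussian variable. The distribution function $H$ of $G$ is continuous, so $H(G)$ is uniform on $(0,1)$. The function $\omega=(Th^*)\circ H$ is continuous, with $0\le\omega\le\|h_0\|_\infty$. Let $\Omega$ be a primitive of $\omega$ and let $m$ be a median of $g$.

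For an event $A$ of probability $1-s$ we have $\E[h_0\mathbf 1_A]\le\int_s^1h_0^*$. Hence
\begin{align*}
\cov(g,h)&=\int_\R\E[h_0\mathbf 1_{\{G>t\}}]\,dt\le\int_\R\omega\min(H,1-H)\,dt\\
&\le\int_{-\infty}^m\omega H\,dt+\int_m^\infty\omega(1-H)\,dt=\E|\Omega(G)-\Omega(m)| .
\end{align*}
For fixed $\xi$, the number $\Omega(m+\varepsilon\xi)$ is a median of $\Omega(g+\varepsilon\xi)$. By \eqref{L1}, the last expectation is therefore at most
\[
\Is(\mu)^{-1}\E\big[\omega(G)|\nabla g|\big]+\varepsilon\|h_0\|_\infty\E|\xi| .
\]
Since $\|\omega(G)\|_q=\|Th^*\|_q$, it remains to apply H\"older's inequality and let $\varepsilon\downarrow0$.
\end{proof}

\begin{cor}\label{cor:univ}
For regular $u,g\in L_p(\mu)$ and for $h\in L_q(\mu)$,
\begin{align}
|\cov(g,h)|&\le C_p\,\Is(\mu)^{-1}\|\nabla g\|_p\,\inf_{c\in\R}\|h-c\|_q,\label{covC}\\
\|u-\E u\|_p&\le C_p\,\Is(\mu)^{-1}\|\nabla u\|_p .\label{poinC}
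\end{align}
For $\mu=\nu$, neither inequality holds with a smaller constant.
\end{cor}

\begin{proof}
Theorem \ref{thm:cov} and Lemma \ref{lem:T}, applied to $h-c$, give \eqref{covC}. For any value of the constant, \eqref{covC} and \eqref{poinC} are equivalent by duality. Optimality is the definition of $C_p$.
\end{proof}

\section{Optimal $L_p$-Poincar\'e inequalities}\label{sec:main}

Let $p>1$. We say that a number $C>p$ is an \emph{eigenvalue} if there exist $a>0$ and a continuous function $Z:\R\to(0,\infty)$, of class $C^1$ off $a$, such that
\begin{equation}\label{ode}
\begin{cases}
(p-1)Z'(t)=C\sign(t-a)+\dfrac{1-t\sg{p-1}}{Z(t)^{p-1}}&\text{for }t\ne a,\\[2mm]
(p-1)Z(a)^p=pa-a^p,\\[1mm]
Z(t)\le|t|&\text{for all large }|t|.
\end{cases}
\end{equation}

\begin{thm}\label{main}
There is an exponent $p_*\in(3/2,8/5)$ with the following properties.
\begin{enumerate}
\item[(i)] If $p\ge p_*$, then $C_p=p$. Thus, for every $(M,d,\mu)$, all regular $u,g\in L_p(\mu)$ and all $h\in L_q(\mu)$,
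\[
\|u-\E u\|_p\le\frac{p}{\Is(\mu)}\|\nabla u\|_p,\qquad
|\cov(g,h)|\le\frac p{\Is(\mu)}\|\nabla g\|_p\inf_{c\in\R}\|h-c\|_q .
\]
\item[(ii)] On $[1,p_*]$, the ratio $C_p/p$ decreases continuously and strictly from $2$ to $1$. In particular, both inequalities in (i) fail for $\mu=\nu$ when $p<p_*$.
\item[(iii)] If $1<p<p_*$, then \eqref{ode} has exactly one eigenvalue, namely $C_p$. If $p\ge p_*$, it has none.
\item[(iv)] The supremum in \eqref{defC} is attained if and only if $1<p<p_*$.
\end{enumerate}
\end{thm}

So the full factor $2$ in \eqref{SWpoin} is needed only at $p=1$, and it can be deleted exactly when $p\ge p_*$. In the same range, and only there, the mean of $h$ in \eqref{SWcov} can be replaced by an arbitrary constant.

Part (iii) characterizes $p_*$ and the constants below it, but we have no closed form for them. A rough numerical integration suggests $p_*\approx1.57$; this value is neither proved nor used here. The convexity statement in Lemma \ref{lem:basic} below gives the explicit estimate
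\[
p\le C_p\le2\,(4/5)^{8/(3q)},\qquad1\le p\le8/5 .
\]

The main difficulty is to show that there is a single threshold. For the median, the substitution $u\mapsto u\sg s$ shows that the optimal constant divided by $p$ is nonincreasing \citep[Proposition 2.5]{Mil}. This substitution does not preserve the condition $\E u=0$. We shall prove that a suitable extremal function is skewed in such a way that the resulting error has a favourable sign.

Our upper bounds come from the next lemma, a verification argument in the spirit of the differential-equation method for Hardy inequalities \citep{Bee}. The parameter $\kappa$ acts as a Lagrange multiplier for the mean. A \emph{Young function} is an even convex function $N:\R\to[0,\infty)$ that vanishes exactly at $0$, and $N^*(y)=\sup_t\{ty-N(t)\}$.

\begin{lem}\label{lem:ver}
Let $N$ be a Young function, $C>0$ and $a,\kappa\in\R$. Suppose that $\Phi:\R\to[0,\infty)$ is continuous and piecewise $C^1$, that $\Phi(a)=0$, and that
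\begin{equation}\label{HJ}
C\Phi(t)-N^*\big(\Phi'(t\pm)\big)\ge N(t)-\kappa t\qquad(t\in\R).
\end{equation}
Then $\E N(u)\le\E N\big(C|\nabla u|/\Is(\mu)\big)$ for every regular $u\in L_1(\mu)$ with mean $0$ and median $a$.
\end{lem}

\begin{proof}
Let $u_n$ be the truncation of $u$ at $\pm n$, where $n>|a|$, and let $D(t)=\max_\pm|\Phi'(t\pm)|$. The function $\sign(u_n-a)\Phi(u_n)$ has median $0$. By \eqref{L1} and Young's inequality,
\[
C\,\E\Phi(u_n)\le\E\Big[D(u_n)\frac{C|\nabla u|}{\Is(\mu)}\Big]\le\E N^*(D(u_n))+\E N\Big(\frac{C|\nabla u|}{\Is(\mu)}\Big).
\]
By \eqref{HJ}, $N^*(D(u_n))$ is bounded and $\E N(u_n)-\kappa\E u_n\le\E N(C|\nabla u|/\Is(\mu))$. Let $n\to\infty$.
\end{proof}

\begin{cor}\label{cor:ver}
Let $C\ge p>1$ and $a>0$. Suppose that a piecewise continuous function $z:\R\to[0,\infty)$ satisfies
\begin{equation}\label{Gdef}
G(t):=Cp\,\Big|\int_a^tz^{p-1}\Big|-(p-1)z(t)^p-|t|^p+pt\ge0
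\end{equation}
at all its points of continuity. Then $C_p\le C$.
\end{cor}

\begin{proof}
For $N(t)=|t|^p$ we have $N^*(\pm pz^{p-1})=(p-1)z^p$, so Lemma \ref{lem:ver} applies with $\kappa=p$ and $\Phi(t)=p|\int_a^tz^{p-1}|$. A centered function with a nonzero median has a multiple with median $a$. A centered function with median $0$ is covered by \eqref{med}.
\end{proof}

In the rest of this section and in the next one, norms and expectations refer to $\nu$. An \emph{extremal} is a function attaining the supremum in \eqref{defC}. We write $e_\theta(x)=\exp(\theta x_+)$.

\begin{lem}\label{lem:basic}
We have $C_p\ge p$ and $C_1=2$, and there is no extremal for $p=1$. The function $p\mapsto C_p$ is continuous on $[1,\infty)$, and $\log C_p$ is convex in $1/p$.
\end{lem}

\begin{proof}
Let $p>1$ and $\theta\uparrow1/p$. Then $\|e_\theta'\|_p\le\theta\|e_\theta\|_p$ and $\|e_\theta\|_p\to\infty$, while $\E e_\theta$ stays bounded. Hence $C_p\ge p$.

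The identity $u(x)-\E u=\int u'(y)\big(\mathbf 1_{\{x>y\}}-1+F(y)\big)dy$ gives, for nonconstant $u$ with $u'\in L_1$,
\[
\|u-\E u\|_1\le2\int|u'|F(1-F)\,dy<2\|u'\|_1 .
\]
For $u=(x-R)_+$ with $R>0$, we have $\E u=\|u'\|_1=\delta:=e^{-R}/2$ and $\|u-\E u\|_1=2\E(\delta-u)_+\ge2\delta(1-\delta)$. So $C_1=2$. The same test functions give $\liminf_{p\downarrow1}C_p\ge2$, and continuity at $1$ follows from $C_p\le2p$.

Finally, $C_p$ is the norm on $L_p(\nu)$ of the linear map $u'\mapsto u-\E u$, and complexification does not change this norm. The Riesz--Thorin theorem gives the convexity, hence continuity on $(1,\infty)$.
\end{proof}

The next lemma follows the usual principle that compactness is restored once the constant exceeds its value at infinity; compare \citet{MMP} for Hardy's inequality.

\begin{lem}\label{lem:exist}
If $p>1$ and $C_p>p$, there is an extremal.
\end{lem}

\begin{proof}
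Write $C=C_p$. Let $v,v'\in L_p$ and $R>0$. Integrate $|v|^pe^{-|x|}$ by parts on each tail and use $p^2|v|^{p-1}|v'|\le(p-1)|v|^p+p^p|v'|^p$. This gives
\begin{equation}\label{tail}
\int_{|x|>R}|v|^pd\nu\le p^p\int_{|x|>R}|v'|^pd\nu+B_R(v),\qquad
B_R(v)=\frac p2e^{-R}\big(|v(R)|^p+|v(-R)|^p\big).
\end{equation}
Choose centered $u_n$ with $\|u_n\|_p=1$ and $\|u_n'\|_p\to1/C$. Along a subsequence, $u_n\to u$ locally uniformly and weakly in $L_p$, and $u_n'\to u'$ weakly in $L_p$. Thus $\E u=0$, $\|u\|_p\le1$ and $\|u'\|_p\le1/C$. Applying \eqref{tail} to $u_n$ and using weak lower semicontinuity, we get
\[
1-\int_{-R}^R|u|^pd\nu\le p^p\Big(C^{-p}-\int_{-R}^R|u'|^pd\nu\Big)+B_R(u).
\]
As $u\in L_p$, we have $B_R(u)\to0$ along some sequence $R\to\infty$. Therefore
\[
1-\|u\|_p^p\le p^p\big(C^{-p}-\|u'\|_p^p\big)\le(p/C)^p\big(1-\|u\|_p^p\big).
\]
Since $p<C$, this forces $\|u\|_p=1$, and $u$ is an extremal.
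\end{proof}

\begin{lem}\label{lem:shape}
Let $p>1$ and suppose that there is an extremal. Then $C_p>p$ and $C_p$ is an eigenvalue. Moreover, there is a centered extremal $u$ with a positive median such that
\begin{equation}\label{skew}
\E u\sg s<0\qquad\text{for }1<s\le p .
\end{equation}
\end{lem}

\begin{proof}
Write $C=C_p$.

\emph{Step 1: an increasing extremal.} Let $v$ be a centered extremal and $h=v\sg{p-1}$. By Theorem \ref{thm:cov},
\[
C\|v'\|_p\|h\|_q=\cov(v,h)\le\|v'\|_p\|Th^*\|_q .
\]
So the positive continuous function $\tau=(Th^*)\circ F$ satisfies $\|\tau\|_q\ge C\|h\|_q$. Let $u$ be the centered primitive of $\tau^{q-1}\in L_p$. By \eqref{rep},
\[
\|u\|_p\|h\|_q\ge\cov(u,h^*\circ F)=\|u'\|_p\|\tau\|_q\ge C\|u'\|_p\|h\|_q .
\]
Hence $u$ is an extremal of class $C^1$ with $u'>0$. Its median is $a=u(0)$.

\emph{Step 2: the differential equation.} Put $z=Cu'$ and $c=\E u\sg{p-1}$. The function $u$ minimizes $w\mapsto C^p\|w'\|_p^p-\|w-\E w\|_p^p$. Varying it by smooth compactly supported functions gives
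\begin{equation}\label{EL}
C\big(z^{p-1}e^{-|x|}\big)'=\big(c-u\sg{p-1}\big)e^{-|x|}.
\end{equation}
This holds classically because the right side is continuous. The function $z^{p-1}e^{-|x|}$ and its derivative are integrable, so it vanishes at $\pm\infty$. Consequently, for $x\ge0$,
\[
Cz(\pm x)^{p-1}=\pm\int_0^\infty\Big(u\big(\pm(x+y)\big)\sg{p-1}-c\Big)e^{-y}dy .
\]
For either sign, the right side increases with $x$. Thus $z\ge z(0)>0$, and $u$ maps $\R$ onto $\R$.

Let $\mathcal E=(p-1)z^p+|u|^p-pcu$. By \eqref{EL}, $\mathcal E'=p\sign(x)z^p$ for $x\ne0$, so Fubini's theorem gives $\E\mathcal E=\mathcal E(0)+p\,\E z^p$. On the other hand, $\E u=0$ and $\E|u|^p=\E z^p$ give $\E\mathcal E=p\,\E z^p$. Hence $\mathcal E(0)=0$, that is,
\[
(p-1)z(0)^p+|a|^p=pca .
\]
In particular $ca>0$. Replacing $u(x)$ by $-u(-x)$ if necessary and multiplying by a positive constant, we may assume that $c=1$ and $a>0$. Then $Z=z\circ u^{-1}$ satisfies the first two lines of \eqref{ode}.

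\emph{Step 3: the two tails.} For $t>a$ put $y_\pm(t)=Z(\pm t)/t>0$. The equation for $Z$ becomes
\begin{equation}\label{yeq}
(p-1)\,t\,y_\pm'=P(y_\pm)\pm(ty_\pm)^{1-p},\qquad P(y)=C-(p-1)y-y^{1-p}.
\end{equation}
The function $P$ is strictly concave, tends to $-\infty$ at $0$, and has maximum $P(1)=C-p\ge0$. Let $\gamma\in(0,1]$ be its smallest zero.

We claim that $y_->\gamma$ on $(a,\infty)$. Indeed, $y_-'<0$ wherever $y_-\le\gamma$. If the claim failed, we would therefore have $y_-\le\gamma_1<\gamma$ from some point on. Then $(p-1)ty_-'\le P(\gamma_1)<0$, and $y_-$ would become negative.

Next, observe that
\begin{equation}\label{noescape}
\text{neither $y_+$ nor $y_-$ can remain at or above $C/p$ for all large $t$.}
\end{equation}
Otherwise the equation $u'=Z(u)/C$ would make $|u|$ at least a positive multiple of $e^{|x|/p}$ on a half-line, contradicting $u\in L_p$. If $C=p$, then $y_->\gamma=1=C/p$, which is impossible. Hence $C>p$ and $\gamma<1$. Since $P(C/p)=C/p-(C/p)^{1-p}>0$, the function $P$ is positive on $(\gamma,C/p]$.

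Fix $\eta\in(\gamma,C/p)$. Suppose that $t_1>a$ is such that $P(y)\pm(ty)^{1-p}$ is bounded below by a positive constant for $t\ge t_1$ and $\eta\le y\le C/p$. Then $y_\pm(t_1)<\eta$. For otherwise, by \eqref{yeq} and the divergence of $\int^\infty dt/t$, the solution would reach $[C/p,\infty)$ and stay there, contrary to \eqref{noescape}. For the plus sign this applies to every $\eta$ and every $t_1>a$, so $y_+\le\gamma$. For the minus sign it applies to $\eta=1$ and all large $t_1$. We have proved the last line of \eqref{ode}, so $C$ is an eigenvalue. We have also proved that
\begin{equation}\label{Zcomp}
Z(t)\le\gamma t<Z(-t)\qquad(t>a).
\end{equation}

\emph{Step 4: skewness.} Let $\Delta(t)=\nu(u>t)-\nu(u<-t)$. For $0\le t\le a$ we have $\nu(u>t)\ge1/2>\nu(u<-t)$. For $t>a$, \eqref{Zcomp} gives
\[
\frac d{dt}\log\frac{\nu(u>t)}{\nu(u<-t)}=-\frac C{Z(t)}+\frac C{Z(-t)}<0 .
\]
Since $\int_0^\infty\Delta=\E u=0$, there is $t_0>a$ such that $\Delta>0$ on $(0,t_0)$ and $\Delta<0$ on $(t_0,\infty)$. For $1<s\le p$ it follows that
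\[
\E u\sg s=s\int_0^\infty\big(t^{s-1}-t_0^{s-1}\big)\Delta(t)\,dt<0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mono}
If $1\le r<p$ and $C_p>p$, then $C_r/r>C_p/p$.
\end{lem}

\begin{proof}
Let $u$ be the centered extremal, with median $a>0$, given by Lemmas \ref{lem:exist} and \ref{lem:shape}. Put $s=p/r$. By \eqref{skew} and the intermediate value theorem, there is $b<0$ such that $v=(u-b)\sg s$ is centered. H\"older's inequality gives
\[
\|u-b\|_p^s=\|v\|_r\le C_r\|v'\|_r\le sC_r\|u-b\|_p^{s-1}\|u'\|_p .
\]
By \eqref{med}, $\|u-a\|_p\le p\|u'\|_p<\|u\|_p$. As $t\mapsto\|u-t\|_p$ is convex and $b<0<a$, this implies $\|u\|_p<\|u-b\|_p$. Hence $C_p\|u'\|_p=\|u\|_p<sC_r\|u'\|_p$.
\end{proof}

\begin{lem}\label{lem:eig}
If $p>1$ and $C>p$ is an eigenvalue, then $C=C_p$.
\end{lem}

\begin{proof}
Let $a,Z$ be as in \eqref{ode}, and put $\Phi(t)=p|\int_a^tZ^{p-1}|$. Multiplying the equation by $pZ^{p-1}$ and integrating from $a$ gives
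\begin{equation}\label{exact}
C\Phi(t)=(p-1)Z(t)^p+|t|^p-pt .
\end{equation}
So $C_p\le C$ by Corollary \ref{cor:ver}.

Conversely, the growth condition makes $t\mapsto C\int_a^tds/Z(s)$ a $C^1$ diffeomorphism of $\R$. Let $u$ be its inverse and put $z=Cu'=Z(u)$. Then $|u|+z=O(e^{|x|/C})$, so $u,z\in L_p$. Fubini's theorem gives $C\,\E\Phi(u)=C\,\E|(\Phi\circ u)'|=p\,\E z^p$, and \eqref{exact} yields
\[
\E z^p=\E|u|^p-p\,\E u .
\]
The function $u$ also satisfies \eqref{EL} with $c=1$. Multiplying that equation by $u$ and integrating by parts gives $\E z^p=\E|u|^p-\E u$. Thus $\E u=0$ and $\|u\|_p=C\|u'\|_p$, whence $C\le C_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:basic}, the set $\{p\ge1:C_p>p\}$ contains $1$ and is relatively open in $[1,\infty)$. By Lemma \ref{lem:mono}, it is an interval $[1,p_*)$ on which $C_p/p$ is strictly decreasing. Proposition \ref{prop:loc} below shows that $3/2<p_*<8/5$. Together with Lemma \ref{lem:basic} and Corollary \ref{cor:univ}, this proves (i) and (ii). Part (iii) follows from Lemmas \ref{lem:exist}, \ref{lem:shape} and \ref{lem:eig}, and part (iv) from Lemmas \ref{lem:basic}, \ref{lem:exist} and \ref{lem:shape}.
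\end{proof}

\section{Location of the critical exponent}\label{sec:loc}

\begin{prop}\label{prop:loc}
We have $C_{3/2}>3/2$, whereas $C_p=p$ for all $p$ in a neighbourhood of $8/5$.
\end{prop}

The first assertion rests on an explicit test function, and the second on an explicit choice of $z$ in Corollary \ref{cor:ver}.

\begin{proof}[Proof of the first assertion]
For $0<\theta<1$, let $u_\theta(x)=(e^{\theta x_+/3}-1)^2-m_\theta$, with $m_\theta$ chosen so that $\E u_\theta=0$. As $\theta\uparrow1$, $m_\theta\to\frac12(3-3+1)=\frac12$. It suffices to show that
\[
D_\theta=2\,\E\Big[\big|\tfrac32u_\theta'\big|^{3/2}-|u_\theta|^{3/2}\Big]
\]
is negative for some $\theta$. The substitution $y=e^{-\theta x/3}$ on $x>0$ gives
\[
D_\theta=-m_\theta^{3/2}+\frac3\theta\int_0^1\Big[\theta^{3/2}(1-y)^{3/2}-\big|(1-y)^2-m_\theta y^2\big|^{3/2}\Big]y^{3/\theta-4}\,dy .
\]
The bracket equals $\theta^{3/2}-1+O(y)$, uniformly in $\theta$. Its constant term contributes $(\theta^{3/2}-1)/(1-\theta)$, which tends to $-3/2$. Dominated convergence applies to the remainder. With $Q(y)=(1-y)^2-y^2/2$, we obtain
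\[
\lim_{\theta\uparrow1}D_\theta=-2^{-3/2}-\frac32+3J,\qquad J=\int_0^1\frac{(1-y)^{3/2}-|Q(y)|^{3/2}}{y}\,dy .
\]
Use Young's inequality $|Q|^{3/2}\ge\frac32Qv-\frac12|v|^3$, with $v=1-y$ on $[0,\frac12]$ and $v=-\frac12$ on $[\frac12,1]$. Adding and subtracting $(1-y)^3$, we find
\begin{align*}
J&\le\int_0^1\frac{(1-y)^{3/2}-(1-y)^3}y\,dy+\frac34\int_0^{1/2}y(1-y)\,dy
+\int_{1/2}^1\Big(\frac{29}{16y}-\frac92+\frac{27}8y-y^2\Big)dy\\
&=\Big(2\log2-\frac56\Big)+\frac1{16}+\Big(\frac{29}{16}\log2-\frac{245}{192}\Big)
=\frac{61}{16}\log2-\frac{131}{64}<\frac35 .
\end{align*}
The limit of $D_\theta$ is therefore less than $\frac3{10}-2^{-3/2}<0$.
\end{proof}

\begin{proof}[Proof of the second assertion]
Let $\alpha=p-1\in[\frac12,1)$, so that $\alpha q=p$. We show that $C_p=p$ whenever some $a>1$ satisfies
\begin{equation}\label{crit}
k:=(qa)^\alpha\ge\alpha^{-2}\qquad\text{and}\qquad\alpha(a^\alpha-1)^q\le a(p-a^\alpha).
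\end{equation}
We define $z$ on three intervals and check \eqref{Gdef} with $C=p$.

For $t>a$, let $z(t)=t-a+(a^\alpha-1)^{1/\alpha}$. The second condition in \eqref{crit} says that $G(a+)\ge0$. The derivative $G'=p(z^\alpha-t^\alpha+1)$ vanishes at $a+$, and it is increasing because $z<t$ and $\alpha<1$. Hence $G\ge0$.

For $0\le t\le a$, let $z(t)=q(a-t)$. Then $G(t)=t(p-t^\alpha)\ge0$, since \eqref{crit} implies $a^\alpha\le p$.

For $t=-s\le0$, define $z\ge qa$ by $s=z-kz^{1-\alpha}$, and put $\xi=kz^{-\alpha}\in(0,1]$. This is legitimate because $ds/dz=1-(1-\alpha)\xi\ge\alpha$. The function $z$ is continuous at $0$, where $G=0$. Using $s=z(1-\xi)$, we compute
\begin{align*}
\frac1{pz^\alpha}\frac d{ds}G(-s)&=p-\frac\alpha{1-(1-\alpha)\xi}-(1-\xi)^\alpha-\frac\xi k\\
&=\Big(\alpha^2-\frac1k\Big)\xi+\sum_{n\ge2}\big(b_n-\alpha(1-\alpha)^n\big)\xi^n ,
\end{align*}
where $b_2=\alpha(1-\alpha)/2$ and $b_{n+1}=b_n(n-\alpha)/(n+1)$. Since $\alpha\ge\frac12$, we have $b_2\ge\alpha(1-\alpha)^2$, and $(n-\alpha)/(n+1)\ge1-\alpha$ for $n\ge2$. All the coefficients are thus nonnegative, and again $G\ge0$. Corollary \ref{cor:ver} and Lemma \ref{lem:basic} give $C_p=p$.

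Now take $p=8/5$, so that $\alpha=3/5$ and $q=8/3$. Choose $a=A^{5/3}$ with $A=1.5424$. Since $1.801^5<18.95<(8/3)^3$, we have $k>1.801\,A>25/9$. After cubing, the second condition in \eqref{crit} follows from
\[
(3/5)^3(A-1)^8<0.00162<0.00166<A^5(8/5-A)^3 .
\]
Both conditions hold strictly, so they persist, with the same $a$, for $p$ near $8/5$.
\end{proof}

\section{Orlicz norms and further optimal constants}\label{sec:more}

Let $N$ be a differentiable Young function with $p_N:=\sup_{t>0}tN'(t)/N(t)<\infty$, and let $\|u\|_N=\inf\{\lambda>0:\E N(u/\lambda)\le1\}$. On the line, \citet[Proposition 3.1]{SW} proved that $\|u-\E u\|_N\le2p_N\Is(\mu)^{-1}\|u'\|_N$. Lemma \ref{lem:ver} removes the factor $2$ under a condition which holds, for example, when $t\mapsto N(\sqrt t)$ is convex.

\begin{thm}\label{thm:orlicz}
Suppose that $N'(s+t)\ge N'(s)+N'(t)$ for $s,t\ge0$. Then every regular $u\in L_1(\mu)$ satisfies
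\[
\E N(u-\E u)\le\E N\Big(\frac{p_N|\nabla u|}{\Is(\mu)}\Big)
\qquad\text{and}\qquad
\|u-\E u\|_N\le\frac{p_N}{\Is(\mu)}\|\nabla u\|_N .
\]
\end{thm}

Some condition on $N$ is necessary, by Theorem \ref{main}(ii). For $N(t)=|t|^p$, the argument below is a short proof of Theorem \ref{main}(i) in the range $p\ge2$ that does not use extremals.

\begin{proof}
The second inequality follows from the first by scaling. For the first, we may assume that $u$ is centered and has a median $a\ge0$. Write $C=p_N$, $b=N'(a)$ and $\kappa=(C-1)b$. Integrating $N'(s)+N'(t-s)\le N'(t)$ over $0\le s\le t$ gives $2N(t)\le tN'(t)$. Hence $C\ge2$, $\kappa\ge b$ and $\kappa a\ge2(C-1)N(a)\ge CN(a)$. We also have
\begin{equation}\label{conj}
N^*(N'(s))=sN'(s)-N(s)\le(C-1)N(s).
\end{equation}
We verify \eqref{HJ} for
\[
\Phi(t)=\begin{cases}N(t)-N(a),&t\ge a,\\ N(a-t),&0\le t\le a,\\ N(a)+N(t)+b|t|,&t\le0.\end{cases}
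\]
For $t\ge a$, \eqref{conj} shows that the left side of \eqref{HJ} is at least $N(t)-CN(a)\ge N(t)-\kappa t$. For $0\le t\le a$ it is nonnegative, while $N(t)\le bt\le\kappa t$.

Finally, let $t=-s\le0$. The function $N'$ is a superadditive increasing homeomorphism of $[0,\infty)$, so its inverse $(N^*)'$ is subadditive. Thus
\[
N^*(N'(s)+b)=N^*(N'(s))+\int_0^b(N^*)'\big(N'(s)+y\big)\,dy\le N^*(N'(s))+bs+N^*(b).
\]
By \eqref{conj} at $s$ and at $a$, the left side of \eqref{HJ} is at least $N(a)+N(s)+\kappa s$. Lemma \ref{lem:ver} completes the proof.
\end{proof}

We next consider covariance bounds in which both functions are differentiated.

\begin{prop}
Let $1<p<\infty$, and let $g\in L_p(\mu)$ and $h\in L_q(\mu)$ be regular. Then
\[
|\cov(g,h)|\le pq\,\Is(\mu)^{-2}\|\nabla g\|_p\|\nabla h\|_q .
\]
For $\mu=\nu$, the constant $pq$ is optimal for every such $p$, and no finite constant works for $p=1$.
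\end{prop}

Since $pq=p+q$, this halves the constant of \citet[Proposition 3.2]{SW}, in addition to removing the restriction to the line.

\begin{proof}
By symmetry we may assume that $p\ge2$. If $m$ is a median of $h$, then $|\cov(g,h)|\le\|g-\E g\|_p\|h-m\|_q$. Apply Theorem \ref{main}(i) to $g$ and \eqref{med} to $h$.

For $\mu=\nu$, take $g=e_{\theta/p}$ and $h=e_{\theta/q}$, and let $\theta\uparrow1$. Then
\[
\cov(g,h)=\frac1{2(1-\theta)}+O(1),\qquad\|g'\|_p\|h'\|_q=\frac{\theta^2}{pq}\cdot\frac1{2(1-\theta)} .
\]
For $p=1$, the functions $g=(x-R)_+$ and $h=x$ satisfy $\cov(g,h)=(R+2)\|g'\|_1\|h'\|_\infty$ for all $R>0$.
\end{proof}

The second question of \citet{SW} concerns their bound $\|u\|_p\le2p\,\Is(\mu)^{-1}\|u'\|_p$ for odd integers $p$ and $\E u^p=0$. Here the answer is elementary: the factor $2$ can be lowered for every $p>1$, but it can never be deleted.

\begin{prop}
Let $p\ge1$. If $u\in L_p(\mu)$ is regular and $\E u\sg p=0$, then
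\[
\|u\|_p\le2^{1/p}p\,\Is(\mu)^{-1}\|\nabla u\|_p .
\]
For $\mu=\nu$, the constant is optimal.
\end{prop}

\begin{proof}
The hypothesis gives $\|u\|_p=2^{1/p}\|u_+\|_p=2^{1/p}\|u_-\|_p$. One of $u_+$ and $u_-$ has median $0$, and we apply \eqref{med} to it.

For $\mu=\nu$, let $0<\theta<1/p$, $v=e_\theta-1$ and $R>0$. Put
\[
v_R(x)=e^{R/p}v(x-R),\qquad w_R(x)=\min\{1,(R-x)_+\},\qquad u_R=v_R-\frac{\|v\|_p}{\|w_R\|_p}\,w_R .
\]
Then $\|v_R\|_p=\|v\|_p$, $\|v_R'\|_p=\|v'\|_p$ and $v_Rw_R=0$. Hence $\E u_R\sg p=0$ and $\|u_R\|_p=2^{1/p}\|v\|_p$. As $R\to\infty$, we have $\|w_R\|_p\to1$ and $\|w_R'\|_p\to0$, so $\|u_R'\|_p\to\|v'\|_p$. Finally, $\|v\|_p/\|v'\|_p\ge(\|e_\theta\|_p-1)/(\theta\|e_\theta\|_p)$, which tends to $p$ as $\theta\uparrow1/p$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Beesack(1961)]{Bee}
Beesack, P.~R. (1961). Hardy's inequality and its extensions. \emph{Pacific J. Math.} \textbf{11}, 39--61.

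\bibitem[Bobkov and Houdr\'e(1997)]{BH}
Bobkov, S.~G. and Houdr\'e, C. (1997). Isoperimetric constants for product probability measures. \emph{Ann. Probab.} \textbf{25}, 184--205.

\bibitem[Franchetti(1990)]{Fra}
Franchetti, C. (1990). The norm of the minimal projection onto hyperplanes in $L^p[0,1]$ and the radial constant. \emph{Boll. Un. Mat. Ital. B (7)} \textbf{4}, 803--821.

\bibitem[Klaassen and Wellner(2020)]{KW}
Klaassen, C.~A.~J. and Wellner, J.~A. (2020). Hardy's inequality and its descendants. arXiv:2006.11818.

\bibitem[Marcus et~al.(1998)]{MMP}
Marcus, M., Mizel, V.~J. and Pinchover, Y. (1998). On the best constant for Hardy's inequality in $\R^n$. \emph{Trans. Amer. Math. Soc.} \textbf{350}, 3237--3255.

\bibitem[Mart\'{\i}n and Milman(2010)]{MM}
Mart\'{\i}n, J. and Milman, M. (2010). Pointwise symmetrization inequalities for Sobolev functions and applications. \emph{Adv. Math.} \textbf{225}, 121--199. arXiv:0908.1751.

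\bibitem[Milman(2009)]{Mil}
Milman, E. (2009). On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} \textbf{177}, 1--43. arXiv:0712.4092.

\bibitem[Pinelis(2011)]{Pin}
Pinelis, I. (2011). Optimal re-centering bounds, with applications to Rosenthal-type concentration of measure inequalities. arXiv:1111.2622.

\bibitem[Saumard and Wellner(2019)]{SW}
Saumard, A. and Wellner, J.~A. (2019). On the isoperimetric constant, covariance inequalities and $L_p$-Poincar\'e inequalities in dimension one. \emph{Bernoulli} \textbf{25}, 1794--1815. arXiv:1711.00668.

\end{thebibliography}

\end{document}
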